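\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\G}{\Gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\abf}{abf}


\begin{document}

\title[Separating twists and the Johnson kernel]
{Separating twists and the abelianization of the Johnson kernel}
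\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimca, Hain and Papadima that the
Torelli group $T_g$ has trivial restricted characteristic variety and acts
unipotently, but not trivially, on the first complex homology of the Johnson
kernel. The proof works for all $g\ge 3$. It rests on the fact that a
separating Dehn twist has finite order in the abelianization of its centralizer
in $T_g$. We also obtain their comparison with the infinitesimal Alexander
invariant, and their presentation for $g\ge 6$, by working in a single
nilpotent quotient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge 3$, with fundamental
group $\pi$ and mapping class group $\G_g$. Write $H_\Z$ and $H_\C$ for its
integral and complex first homology. The Torelli group $T_g$ is the kernel in
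the extension
\[
1\longrightarrow T_g\longrightarrow \G_g\stackrel{r}{\longrightarrow}
\Sp(H_\Z)\longrightarrow 1 .
\]
Let $\theta\in\wedge^2H_\Z$ be the class of the intersection form, and put
$V_\Z=\wedge^3H_\Z/(\theta\wedge H_\Z)$ and $V=V_\Z\otimes\C$. The group $V_\Z$
is free abelian, and $V$ is an irreducible $\Sp(H_\C)$-module. For any group
$G$, we denote the lower central series by $G=G^1\supseteq G^2\supseteq\cdots$
and the derived subgroup by $G'$. We start from three classical theorems of
Johnson.
\begin{itemize}
\item[(J1)] There is a $\G_g$-equivariant surjection $\tau:T_g\surj V_\Z$. Its
kernel, the \emph{Johnson kernel} $K_g$, consists of the mapping classes that
act on $\pi/\pi^3$ by inner automorphisms \cite{J0}.
\item[(J2)] Dehn twists about separating curves generate $K_g$ \cite{J2}.
\item[(J3)] The group $T_g$ is finitely generated \cite{J1}.
\end{itemize}

Our aim is to give simple proofs of the results of Dimca, Hain and Papadima
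\cite{DHP} on the conjugation action of $\G_g$ on $H_1(K_g,\C)$. They proved the
first of these for $g\ge4$.

\begin{thm}\label{thm:A}
Let $g\ge 3$. Then $H_1(T_g,\C_\rho)=0$ for each non-trivial character
$\rho\in\Hom(V_\Z,\C^*)$. The space $H_1(K_g,\C)$ has finite dimension, and the
action of $H_1(T_g)$ on it is unipotent and non-trivial.
\end{thm}

The second result describes the module. For $g\ge6$, the irreducible
$\Sp(H_\C)$-module $Q$ of highest weight $2\lambda_2$ occurs once in
$\wedge^2V$. Let $\beta:\wedge^2V\surj Q$ be an equivariant projection, and let
$q:\Sym(V)\otimes\wedge^3V\to\Sym(V)\otimes Q$ be the $\Sym(V)$-linear map with
\[
q(a\wedge b\wedge c)=
a\otimes\beta(b\wedge c)+b\otimes\beta(c\wedge a)+c\otimes\beta(a\wedge b).
\]

\begin{thm}\label{thm:B}
Let $g\ge6$. Then $\coker(q)$ has finite dimension, so that
$\Sp(H_\C)\ltimes V$ acts on it, with $v\in V$ acting by $\exp v$. There are a
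Zariski dense embedding $\mu:\G_g/K_g\to\Sp(H_\C)\ltimes V$, which lifts $r$ and
extends $\tau$, and a $\mu$-equivariant isomorphism
\[
H_1(K_g,\C)\cong\C\oplus\coker(q),
\]
where the action on $\C$ is trivial.
\end{thm}

Embeddings $\mu$ of this kind were first constructed by Morita \cite{Mo}. The
module was later made more explicit by Morita, Sakasai and Suzuki \cite{MSS}.

\subsection{Centralizers}

The proof of Theorem \ref{thm:A} in \cite{DHP} first shows that only finitely
many characters $\rho$ can have $H_1(T_g,\C_\rho)\neq0$, using the theorem of
Dimca and Papadima \cite{DP}. Borel's density theorem shows that these characters
have finite order. They are then excluded by Putman's theorem \cite{P} on finite
index subgroups of $T_g$, together with a comparison of completed Alexander
invariants. Non-triviality is drawn from Hain's Hodge-theoretic work \cite{H}.

Ershov and He \cite{EH} proved vanishing and nilpotence in a stronger form for
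$g\ge12$, using commuting generators and the action of $\mathrm{SL}_g(\Z)$.
Simpler proofs of finite dimensionality follow from the work of Church, Ershov
and Putman \cite{CEP} for $g\ge4$ and of Gaifullin \cite{G} for $g\ge3$. Both
use the symplectic symmetry, and neither yields unipotence by itself.

We treat all characters at once, and look at one separating twist $t$ at a
time. Let $f:T_g\to\C_\rho$ be a cocycle. If $\rho$ is non-trivial on the
centralizer of $t$, then commutation forces $f(t)=0$. If $\rho$ is trivial on
the centralizer, then $f$ is a homomorphism there, and $f(t)=0$ because a power
of $t$ is a product of commutators in the centralizer. So $f$ vanishes on
$K_g$, and this makes it a coboundary. Non-triviality comes from a computation
in a free group of rank three. Thus Theorem \ref{thm:A} needs only (J1)--(J3),
the Birman exact sequence and standard algebra.

Each half of this dichotomy has a precedent. Commuting elements are used to kill
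cocycles in \cite[\S2]{EH}, and elements commuting with separating twists are
central to \cite{G}. The use of an Euler class to kill a twist in rational
homology is due to Putman \cite{P0,P}; see also Bridson \cite{Br}. Our
observation is that the two arguments cover complementary cases, so that no
information about the set of characters is needed beforehand.

\subsection{Alexander invariants}

Let $G$ be a finitely generated group, let $G_{\abf}$ be $G_{\ab}$ modulo
torsion, and put $K_G=\ker(G\to G_{\abf})$. A $\C G_{\ab}$-module is
\emph{nilpotent} if a power of the augmentation ideal $I$ kills it. Such a module
becomes a $\Sym(G_{\ab}\otimes\C)$-module when the class of $x\in G$ is made to
act as $\log x$.

Let $\fg(G)$ be the complex Malcev Lie algebra of $G$ \cite[Appendix A]{Q}. Its
associated graded Lie algebra is
$\fg_\bullet(G)=\bigoplus_n(G^n/G^{n+1})\otimes\C$. The \emph{infinitesimal
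Alexander invariant} of Papadima and Suciu \cite{PS} is
\[
\fb_\bullet(G)=\fg_\bullet(G)'/\fg_\bullet(G)'',
\]
graded so that brackets of length $n+2$ have degree $n$. Under the adjoint
action it is a $\Sym(G_{\ab}\otimes\C)$-module generated in degree zero.

\subsection{The general result}

Theorem \ref{thm:B} passes through the following result, also from \cite{DHP}.

\begin{thm}\label{thm:C}
Let $G$ be a finitely generated group such that $\fg(G)$ is isomorphic, as a
pronilpotent Lie algebra, to the degree completion of $\fg_\bullet(G)$. Assume
that $H_1(G,\C_\rho)=0$ for all non-trivial $\rho\in\Hom(G_{\abf},\C^*)$. Then
the $\C G_{\ab}$-module $H_1(K_G,\C)$ is nilpotent and of finite dimension, and
it is isomorphic to $\fb_\bullet(G)$ over $\Sym(G_{\ab}\otimes\C)$. It is killed
by $I^n$ exactly when $\fb_n(G)=0$.
\end{thm}

Here we replace the completions of Alexander invariants in \cite{DHP} by one
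finitely generated nilpotent quotient of $G$. As in \cite{DHP}, Theorem
\ref{thm:B} takes Hain's presentation of $\fg(T_g)$ as an input, and we do not
reprove that presentation. We obtain the equivariance from the vanishing of
$H^1$ for $\Sp(H_\Z)$, with no further use of relative completion or Hodge
theory.

Section \ref{sec:push} contains the topology. Theorem \ref{thm:A} is proved in
Section \ref{sec:char}, and Theorems \ref{thm:C} and \ref{thm:B} in Section
\ref{sec:inf}.

\section{Disc pushing}\label{sec:push}

Let $S$ be a compact oriented surface of genus $h\ge2$ with one boundary
component. Collapsing the boundary gives a closed surface $\bar S$ with a base
point. Let $P$ be the kernel of the map from the mapping class group of $S$,
relative to the boundary, to that of the unpointed surface $\bar S$.

The Birman exact sequence identifies $P$ with the fundamental group of the unit
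tangent bundle of $\bar S$, the fibre corresponding to the boundary twist $t$;
see \cite{J1} or \cite[\S4.2]{FM}. This bundle has Euler number $2-2h$. Hence
$t$ is central in $P$, the quotient $P/\langle t\rangle$ is $\pi_1\bar S$, and
lifts $x_i,y_i\in P$ of the standard generators satisfy
\begin{equation}\label{eq:euler}
[x_1,y_1]\cdots[x_h,y_h]=t^{\pm(2h-2)}.
\end{equation}
An element of $P$ acts on $\pi_1\bar S$ as conjugation by its image under the
surjection $P\surj\pi_1\bar S$.

Suppose now that $S$ is one side of a separating curve in $\Sigma$, and let $S_1$
be the other side. Extension by the identity maps $P$ to $\G_g$. The image lies
in $T_g$, since $P$ acts trivially on both summands of
$H_\Z=H_1(S)\oplus H_1(S_1)$.

\begin{lemma}\label{lem:twist}
If $g\ge3$, every separating twist has finite order in the abelianization of its
centralizer in $T_g$.
\end{lemma}

\begin{proof}
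One side $S$ of the curve has genus $h\ge2$. The image of $P$ in $T_g$
centralizes the twist, so the claim follows from \eqref{eq:euler}.
\end{proof}

\section{Characteristic varieties}\label{sec:char}

We begin with the vanishing criterion. Since $H^1(G,\C_\rho)$ is dual to
$H_1(G,\C_{\rho^{-1}})$, we are free to work with cohomology.

\begin{prop}\label{prop:vanish}
Let $K$ be a normal subgroup of a group $G$, with $G/K$ abelian. Suppose that $K$
is generated by elements $t$, each having finite order in the abelianization of
its centralizer $C_G(t)$. Then $H^1(G,\C_\rho)=0$ for every non-trivial character
$\rho$ of $G/K$.
\end{prop}

\begin{proof}
Let $f:G\to\C$ be a cocycle, so that $f(xy)=f(x)+\rho(x)f(y)$. Then
\begin{equation}\label{eq:comm}
f(xy)-f(yx)=(\rho(x)-1)f(y)-(\rho(y)-1)f(x).
\end{equation}
Let $t$ be one of the given generators; note that $\rho(t)=1$. If $\rho(x)\ne1$
for some $x\in C_G(t)$, then \eqref{eq:comm} with $y=t$ gives $f(t)=0$.
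Otherwise $f$ restricts to a homomorphism $C_G(t)\to\C$, and $f(t)=0$ by
hypothesis.

So $f$ vanishes on $K$, and therefore factors through the abelian group $G/K$.
The left side of \eqref{eq:comm} is then zero for all $x$ and $y$. Fixing $x$
with $\rho(x)\neq1$, we get
\[
f(y)=(\rho(y)-1)\,\frac{f(x)}{\rho(x)-1}\qquad\text{for all }y\in G.
\]
Thus $f$ is a coboundary.
\end{proof}

The passage from vanishing to nilpotence is standard, and versions of it appear
in \cite{DHP} and \cite{EH}. Here is a direct proof.

\begin{lemma}\label{lem:nil}
Let $K$ be a normal subgroup of a finitely generated group $G$, with $A=G/K$
abelian. If $H^1(G,\C_\rho)=0$ for every non-trivial character $\rho$ of $A$,
then $M=H_1(K,\C)$ is a nilpotent $\C A$-module of finite dimension.
\end{lemma}

\begin{proof}
As $A$ is finitely presented, $K$ is the normal closure of a finite set. So $M$
is finitely generated over $\C A$.

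Let $\rho\ne1$. Each $a\in A$ acts on $H^\bullet(A,\C_\rho)$ both as the identity
and as the scalar $\rho(a)$, so this cohomology is zero. The
inflation-restriction sequence gives
\[
\Hom_{\C A}(M,\C_\rho)=H^1(K,\C_\rho)^A\cong H^1(G,\C_\rho)=0 .
\]
Hence $M=\fm M$ for every maximal ideal $\fm$ of $\C A$ other than the
augmentation ideal $I$. By Nakayama's lemma, no such $\fm$ contains the
annihilator of $M$. By the Nullstellensatz, the annihilator contains some power
$I^n$. Finally, $\C A/I^n$ has finite dimension, and so does $M$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:A}: vanishing and unipotence.}
By (J1), (J2) and Lemma \ref{lem:twist}, Proposition \ref{prop:vanish} applies
to $K_g\subset T_g$. This gives the vanishing. By (J3), Lemma \ref{lem:nil} then
gives finite dimensionality and unipotence. \hfill$\square$

\medskip

For the remaining assertion we use two standard facts. First, the automorphisms
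of a group $\pi$ that are trivial on $\pi/\pi^3$ commute with one another on
$\pi/\pi^5$ \cite{A}. Indeed, they have the form $x\mapsto x\,d(x)$ with
$d(x)\in\pi^3$, and they act trivially on the abelian group $\pi^3/\pi^5$.
Second, if $F$ is a free group, then $\bigoplus_n F^n/F^{n+1}$ is the free Lie
ring on the same generators, and in this ring a generator commutes only with its
own multiples \cite[Chapter 5]{MKS}.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:A}: non-triviality.}
Cut $\Sigma$ along a separating curve into $S$, of genus $g-1\ge2$, and $S_1$, of
genus $1$. Base $\pi$ on the curve. Choose surjections from $\pi_1\bar S$ to the
free group $F(a,b)$ and from $\pi_1\bar S_1$ to the infinite cyclic group
$\langle c\rangle$. Collapsing the curve gives a surjection
\[
\pi\surj\pi_1\bar S*\pi_1\bar S_1\surj F:=F(a,b,c).
\]
By Section \ref{sec:push}, the action of $P$ on $\pi$ descends to $F$. An element
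$p\in P$ fixes $c$, and conjugates $a$ and $b$ by the image of $p$ under
$P\surj\pi_1\bar S\surj F(a,b)$. Choose $p\in P^3$ whose image is $[a,[a,b]]$.
The mapping class $k$ defined by $p$ lies in $T_g^3\subseteq[T_g,K_g]$.

Suppose that $T_g$ acts trivially on $H_1(K_g,\C)$. Then $k$ has zero class in
this space, so $k^n\in K_g'$ for some $n\ge1$. By (J1) and the first fact, $p^n$
acts on $\pi/\pi^5$ by an inner automorphism. Hence it acts on $F/F^5$ as
conjugation by some $u\in F$.

Put $w=[a,[a,b]]^n$. Modulo $F^5$, the element $w^{-1}u$ commutes with $a$ and
$b$, and $u$ commutes with $c$. No non-zero element of the free Lie ring commutes
with both $a$ and $b$, so $w^{-1}u\in F^4$. As $F^4$ is central modulo $F^5$, it
follows that $w$ commutes with $c$ modulo $F^5$. This says that
$n\,[[a,[a,b]],c]=0$ in the free Lie ring, contradicting the second fact.
\hfill$\square$

\section{Infinitesimal Alexander invariant}\label{sec:inf}

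For a finitely generated group $G$, let $\fn(G)$ be the quotient of $\fg(G)$ by
the closure of $\fg(G)''$. We write $\log:G\to\fn(G)$ for the canonical map. We
shall use that Malcev completion is exact on finitely generated nilpotent groups;
see \cite[Appendix A]{Q} and \cite[Chapter I]{HMR}.

\begin{lemma}\label{lem:malcev}
Suppose that $M=H_1(K_G,\C)$ is a nilpotent $\C G_{\ab}$-module. Then $\fn(G)$
has finite dimension, and $\log$ induces an isomorphism $M\cong\fn(G)'$ that is
equivariant for all automorphisms of $G$.
\end{lemma}

\begin{proof}
Let $K_0$ be the kernel of $K_G\to M$, and put $L=K_G/K_0$ and $N=G/K_0$. Then
$N$ is an extension of $G_{\abf}$ by the abelian group $L\subset M$, and
$L\otimes\C=M$. Since $N^{j+2}\subseteq I^jM$, the finitely generated group $N$
is nilpotent. By exactness, its Malcev Lie algebra is an extension
\[
0\longrightarrow M\longrightarrow\fg(N)\longrightarrow G_{\abf}\otimes\C
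\longrightarrow0 .
\]
So $\fg(N)$ is metabelian and of finite dimension. Its abelianization is
$H_1(N,\C)=G_{\abf}\otimes\C$, whence $\fg(N)'=M$.

Now consider a homomorphism from $G$ to a metabelian unipotent group $U$. It
sends $K_G$ into $U'$, because $U/U'$ is a vector group. It kills $K_0$, because
$U'$ is also a vector group. So it factors through $N$, and the universal
property of Malcev completion gives $\fn(G)=\fg(N)$. All these constructions are
natural in $G$.
\end{proof}

Conjugation by $x\in G$ acts on $\fn(G)$ as $\exp\ad(\log x)$. On the abelian
ideal $\fn(G)'$, the operator $\ad(\log x)$ depends only on the class $\bar x$ of
$x$ in $\fn(G)/\fn(G)'=G_{\ab}\otimes\C$. Thus the isomorphism of Lemma
\ref{lem:malcev} is $\Sym(G_{\ab}\otimes\C)$-linear.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:C}.}
Lemma \ref{lem:nil} shows that $M=H_1(K_G,\C)$ is nilpotent and of finite
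dimension, so Lemma \ref{lem:malcev} applies. Put $\fh=\fg_\bullet(G)$. The given
isomorphism between $\fg(G)$ and the completion of $\fh$ induces a graded
automorphism of $\fh$. Composing with the inverse of this automorphism, we may
assume that it is the identity. Then $\fn(G)$ is isomorphic to the degree
completion of $\fh/\fh''$. Since $\fn(G)$ has finite dimension, we get an
isomorphism
\begin{equation}\label{eq:graded}
\fn(G)\cong\fh/\fh''
\end{equation}
that is the identity on abelianizations. On derived subalgebras it gives a
$\Sym(G_{\ab}\otimes\C)$-linear isomorphism $M\cong\fb_\bullet(G)$.

The operator $x-1=\exp\bar x-1$ on $M$ is $\bar x$ times an invertible polynomial
in $\bar x$. Hence $I^nM$ corresponds to $\fb_{\ge n}(G)$. This submodule is
generated by $\fb_n(G)$, which proves the last assertion. \hfill$\square$

\medskip

Theorem \ref{thm:B} needs two more published results. From now on $g\ge6$, and
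$\Sp$ stands for $\Sp(H_\C)$. The free Lie algebra on $V$ is denoted $\bL(V)$.
\begin{itemize}
\item[(H)] (Hain \cite{H}.) There is a multiplicity-free decomposition of
$\Sp$-modules $\wedge^2V=R\oplus Q\oplus\C z$, with $z$ invariant, such that
$\tau$ identifies $\fg_\bullet(T_g)$ with $\fh=\bL(V)/(R)$. The element $z$ is
central in $\fh$, and $\fg(T_g)$ is isomorphic to the degree completion of $\fh$.
\item[(R)] (Raghunathan \cite{R}; see also \cite[Chapter IX]{Ma}.) For every
finite-dimensional rational $\Sp$-module $E$, one has $H^1(\Sp(H_\Z),E)=0$.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{thm:B}.}
By (J2) and Lemma \ref{lem:twist}, the group $K_g/T_g'$ is torsion. Hence
$K_g=K_{T_g}$. By Theorem \ref{thm:A} and (H), the group $T_g$ satisfies the
hypotheses of Theorem \ref{thm:C}. We use \eqref{eq:graded} to identify
$\fn=\fn(T_g)$ with $\fh/\fh''$. Then $\fn$ has finite dimension, and $\Sp$ acts
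on it by graded automorphisms. By Lemma \ref{lem:malcev}, $H_1(K_g,\C)\cong\fn'$
as $\G_g$-modules.

\emph{The module.} This step is the computation of \cite[Theorem 6.2]{PS}. Write
$\langle a,b\rangle$ for the class of $a\wedge b$ in
$\wedge^2V/R=Q\oplus\C z$. Let $B$ be the quotient of
$\Sym(V)\otimes(Q\oplus\C z)$ by the submodule generated by the elements
\begin{equation}\label{eq:jacobi}
a\otimes\langle b,c\rangle+b\otimes\langle c,a\rangle+c\otimes\langle a,b\rangle,
\qquad a,b,c\in V.
\end{equation}
The rules $[a,b]=\langle a,b\rangle$, $[a,m]=am$ and $[m,m']=0$, for $a,b\in V$
and $m,m'\in B$, make $V\oplus B$ a metabelian Lie algebra in which $R$ vanishes.
So there is a Lie map $\fn\to V\oplus B$ that is the identity on $V$. Conversely,
the Jacobi identity shows that \eqref{eq:jacobi} vanishes in the $\Sym(V)$-module
$\fn'$. This gives a map $B\to\fn'$, and hence an inverse. Thus $\fn'=B$.

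Since $z$ is central, $\C z$ is a trivial submodule of $B$. It has the complement
$Q\oplus B_{\ge1}$, which is isomorphic to $B/\C z=\coker(q)$. Therefore
\begin{equation}\label{eq:module}
\fn'\cong\C\oplus\coker(q),
\end{equation}
compatibly with the actions of $\Sym(V)$ and $\Sp$. In particular $\coker(q)$ has
finite dimension.

\emph{The action.} Let $U$ be the unipotent group of automorphisms of $\fn$ that
induce the identity on $\fn/\fn'=V$. Let $J=\exp\ad\fn$ be its normal subgroup of
inner automorphisms. Both are normalized by $\Sp$. As $\tau$ is equivariant,
$\G_g$ acts on $\fn$ through a homomorphism $\phi:\G_g\to\Sp\ltimes U$ lifting
$r$. For $x\in T_g$ we have $\phi(x)=\exp\ad(\log x)\in J$. So, modulo $J$, the
map $\phi$ is given by a cocycle $\Sp(H_\Z)\to U/J$.

The lower central quotients of $U/J$ are rational $\Sp$-modules. If the cocycle
takes values in $(U/J)^i$, then by (R) we can conjugate $\phi$ by an element of
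$U$ so that it takes values in $(U/J)^{i+1}$. After finitely many steps the
cocycle is trivial. Conjugating by an element of $U$ only changes our choice of
\eqref{eq:graded}. We may therefore assume that $\phi(\G_g)\subseteq\Sp\ltimes J$.

The vectors $v\in V$ with $\langle v,V\rangle=0$ form a proper $\Sp$-submodule of
$V$, which must be zero. So the centre of $\fn$ lies in $\fn'$, and
$\exp\ad y\mapsto y\bmod\fn'$ is a well-defined $\Sp$-equivariant homomorphism
$J\to V$. The composite
\[
\G_g\stackrel{\phi}{\longrightarrow}\Sp\ltimes J\longrightarrow\Sp\ltimes V
\]
lifts $r$ and restricts to $\tau$ on $T_g$. It therefore induces an embedding
$\mu$ of $\G_g/K_g$. The image is Zariski dense, since $V_\Z$ is dense in $V$ and
$\Sp(H_\Z)$ is dense in $\Sp$. Finally, $\exp\ad y$ acts on $\fn'$ as $\exp v$,
where $v=y\bmod\fn'$. Hence $\G_g$ acts on $\fn'$ through $\mu$, and
\eqref{eq:module} is the required isomorphism. \hfill$\square$

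\begin{thebibliography}{00}

\bibitem{A} S.~Andreadakis,
{\em On the automorphisms of free groups and free nilpotent groups},
Proc. London Math. Soc. (3) \textbf{15} (1965), 239--268.

\bibitem{Br} M.~R.~Bridson,
{\em Semisimple actions of mapping class groups on $\mathrm{CAT}(0)$ spaces},
Geometry of Riemann surfaces, London Math. Soc. Lecture Note Ser., vol.~368,
Cambridge Univ. Press, 2010, 1--14.

\bibitem{CEP} T.~Church, M.~Ershov, A.~Putman,
{\em On finite generation of the Johnson filtrations},
J. Eur. Math. Soc. \textbf{24} (2022), 2875--2914.

\bibitem{DHP} A.~Dimca, R.~Hain, S.~Papadima,
{\em The abelianization of the Johnson kernel},
J. Eur. Math. Soc. \textbf{16} (2014), 805--822.

\bibitem{DP} A.~Dimca, S.~Papadima,
{\em Arithmetic group symmetry and finiteness properties of Torelli groups},
Ann. of Math. \textbf{177} (2013), 395--423.

\bibitem{EH} M.~Ershov, S.~He,
{\em On finiteness properties of the Johnson filtrations},
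Duke Math. J. \textbf{167} (2018), 1713--1759.

\bibitem{FM} B.~Farb, D.~Margalit,
{\em A primer on mapping class groups},
Princeton Math. Ser., vol.~49, Princeton Univ. Press, 2012.

\bibitem{G} A.~A.~Gaifullin,
{\em Finite generation of abelianizations of the genus $3$ Johnson kernel and the
commutator subgroup of the Torelli group for $\mathrm{Out}(F_3)$},
arXiv:2507.20710.

\bibitem{H} R.~Hain,
{\em Infinitesimal presentations of the Torelli groups},
J. Amer. Math. Soc. \textbf{10} (1997), 597--651.

\bibitem{HMR} P.~Hilton, G.~Mislin, J.~Roitberg,
{\em Localization of nilpotent groups and spaces},
North-Holland Math. Stud., vol.~15, North-Holland, 1975.

\bibitem{J0} D.~Johnson,
{\em An abelian quotient of the mapping class group $\mathcal I_g$},
Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{J1} D.~Johnson,
{\em The structure of the Torelli group \textup{I}},
Ann. of Math. \textbf{118} (1983), 423--442.

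\bibitem{J2} D.~Johnson,
{\em The structure of the Torelli group \textup{II}},
Topology \textbf{24} (1985), 113--126.

\bibitem{MKS} W.~Magnus, A.~Karrass, D.~Solitar,
{\em Combinatorial group theory}, Interscience, 1966.

\bibitem{Ma} G.~A.~Margulis,
{\em Discrete subgroups of semisimple Lie groups}, Springer-Verlag, 1991.

\bibitem{Mo} S.~Morita,
{\em The extension of Johnson's homomorphism from the Torelli group to the
mapping class group}, Invent. Math. \textbf{111} (1993), 197--224.

\bibitem{MSS} S.~Morita, T.~Sakasai, M.~Suzuki,
{\em Torelli group, Johnson kernel and invariants of homology spheres},
arXiv:1711.07855.

\bibitem{PS} S.~Papadima, A.~Suciu,
{\em Chen Lie algebras},
Int. Math. Res. Notices \textbf{2004}, no.~21, 1057--1086.

\bibitem{P0} A.~Putman,
{\em A note on the abelianizations of finite-index subgroups of the mapping class
group}, Proc. Amer. Math. Soc. \textbf{138} (2010), 753--758.

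\bibitem{P} A.~Putman,
{\em The Johnson homomorphism and its kernel},
J. Reine Angew. Math. \textbf{735} (2018), 109--141.

\bibitem{Q} D.~Quillen,
{\em Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem{R} M.~S.~Raghunathan,
{\em Cohomology of arithmetic subgroups of algebraic groups: \textup{I}},
Ann. of Math. \textbf{86} (1967), 409--424.

\end{thebibliography}

\end{document}
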